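\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}{\frac1T\int_0^T}

\begin{document}

\title[The ideal free distribution in stochastic environments]{The ideal free distribution in stochastic environments: existence, uniqueness and global evolutionary stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the evolution of dispersal among finitely many patches with local density dependence in a stationary ergodic environment. Movement has bounded speed and may be costly. Individuals may respond to the whole past but cannot foresee the future. We prove that, whenever the population is viable, exactly one stationary abundance process resists invasion by every strategy. The strategy that produces it invades every resident with a different abundance. In competition with any collection of other morphs, and from any initial frequency, this strategy persists and drives the total abundance to the uninvadable process. In the standard white-noise model it can be written as a density-dependent rule, and it excludes every constant irreducible dispersal matrix at an exponential rate. For instantaneous movement we give the optimal density-dependent rule explicitly and show that, outside one explicit degenerate case, it displaces every static patch-selection strategy. This answers two questions of Evans, Hening and Schreiber. Finally, we prove that uninvadable density-dependent dispersal rules exist in self-limited food webs of any size with nondegenerate noise.
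\end{abstract}

\maketitle

\section{Introduction}

Where should individuals live when the best places are also the most crowded? The answer of \citet{FL} is the ideal free distribution, under which nobody gains by relocating. In constant environments this prediction rests on firm mathematics: dispersal strategies that produce it resist invasion and can invade strategies that do not \citep{ALM,CCL12}. The theory has been extended to periodic environments in which it is feasible to equalize growth rates across space at every instant \citep{CCL21,LZ,CCLZ}.

Random environments are different in kind. A population that moves at finite speed cannot equalize growth rates that change without warning, and the merit of a patch depends on its risk as well as its mean. \citet{S12} and \citet{EHS} analyzed evolutionarily stable strategies (ESSs) for individuals that move infinitely fast and spend a fixed fraction of their time in each patch. \citet{SHN} extended the characterization to interacting species. For finite dispersal rates, \citet{ERSS} studied density-independent growth and \citet{HNY} the persistence of a single density-dependent morph. In all of these papers the strategies are static. \citet[Section 6]{EHS} asked for the optimal density-dependent strategy, and whether it displaces the static ones. They also singled out finite dispersal rates and coevolution as open directions. Behind these questions lies a more basic one. Does a random environment have an ideal free distribution at all, and does selection lead to it?

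We show that it has exactly one, and that it is globally stable. The environment may combine white noise, colored noise, seasons and imperfect forecasts. Movement may be limited by any compact convex constraints on speed and cost. No feasibility, mixing or small-noise condition is needed. Individuals in the resulting population compare patches by their \emph{reproductive values}, which are random and are determined jointly with the abundances.

Several of our tools have a history. Reproductive value is the currency of state-dependent life-history theory in fluctuating environments \citep{M97}. Its supermartingale formulation corresponds to the num\'eraire portfolio \citep{Long} and to dual prices in stochastic von Neumann--Gale systems. For those systems, which have no density dependence, stationary equilibria were constructed by \citet{ES}; see also \citet{BET}. With density dependence our problem is a mean field game with common noise. \citet{CCLM} linked mean field games to the deterministic ideal free distribution. We follow the pattern by which monotonicity yields uniqueness and long-time averages in such games \citep{LL,CLLP}, but the multiplicative growth of populations calls for a different monotonicity inequality, based on geometric means of reproductive values (Lemma~\ref{L:hell}). Our Lyapunov function is a stochastic, value-weighted version of the relative entropies used by \citet{CCL12,CCL21}.

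Section 2 introduces the model, and Section 3 defines invasion rates and reproductive values. Section 4 states the existence and uniqueness theorem, and Section 5 describes the outcome of competition. Section 6 treats instantaneous movement and interacting species. Section 7 discusses the scope of the results. The longer proofs are in the appendices.

\section{The monomorphic model}

There are $n$ patches. Abundances are row vectors, $|\cdot|$ is the $\ell^1$ norm, and $\one=(1,\dots,1)$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection*{The environment}
Let $(\F_t)_{t\in\R}$ be a filtration satisfying the usual conditions on a probability space $(\Omega,\F,\Pr)$. It represents the information available to individuals. Let $(\theta_t)_{t\in\R}$ be an ergodic group of measure-preserving maps. We assume that, for each random variable $\xi$, the map $t\mapsto\xi\circ\theta_t$ is continuous in probability, and that $\xi$ is $\F_s$-measurable exactly when $\xi\circ\theta_t$ is $\F_{s+t}$-measurable. A process $\xi$ is \emph{stationary} if it is progressively measurable and $\xi(t)=\xi(0)\circ\theta_t$ almost surely for each $t\in\R$.

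The white-noise part of the environment is an $(\F_t)$-Brownian motion $E$ in $\R^n$ with $E(t)\circ\theta_s=E(t+s)-E(s)$. Its covariance matrix $\Sigma=(\sigma_{ij})$ may be singular or zero. Put $\cE_i(t)=\exp(E_i(t)-\sigma_{ii}t/2)$. The per-capita growth rate in patch $i$ at local abundance $z$ is a stationary process $f_i(t,z)$. We assume that, for constants $0<k\le K$,
\begin{equation}\label{e:f}
|f_i(t,0)|\le K,\qquad k\le\frac{f_i(t,z)-f_i(t,z')}{z'-z}\le K\quad(0\le z<z').
\end{equation}
We write $f(x)$ for the vector process with entries $f_i(t,x_i(t))$.

\subsection*{Strategies}
Individuals in patch $i$ choose the $i$-th row of a dispersal matrix from a compact convex set $\D_i$. Each $d\in\D_i$ has $d_j\ge0$ for $j\ne i$ and $\sum_jd_j\le0$. A negative sum represents death in transit. Let $\D=\D_1\times\dots\times\D_n$. Call $(i,j)$, $i\neq j$, an \emph{edge} if $D_{ij}>0$ for some $D\in\D$. Fix $D^\circ\in\D$ that is positive on all edges. We assume that $D^\circ$ is irreducible. The basic example has speed limits $\delta_{ij}$ and costs $c_{ij}\in[0,1)$:
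\begin{equation}\label{e:ex}
D_{ij}=(1-c_{ij})\nu_{ij}\ \ (j\ne i),\qquad D_{ii}=-\sum_{j\ne i}\nu_{ij},\qquad 0\le\nu_{ij}\le\delta_{ij}.
\end{equation}

A \textbf{strategy} is any progressively measurable process with values in $\D$. It may thus depend on past and present abundances and environmental conditions. Given a strategy $D$ and a progressively measurable, locally bounded process $r$ of growth rates, an \emph{$(r,D)$-lineage} is a nonnegative solution of
\begin{equation}\label{e:lin}
dY_i=Y_i(r_i\,dt+dE_i)+(YD)_i\,dt .
\end{equation}
In the variables $Y_i/\cE_i$ this is a cooperative linear ordinary differential equation. So it has a nonnegative propagator, its solutions increase with $r$, and positive coordinates stay positive. If $Y\ne0$, summing \eqref{e:lin} gives
\begin{equation}\label{e:tot}
d|Y|=|Y|(g\,dt+dM),\qquad \frac{Y\cdot r}{|Y|}-C\le g\le\frac{Y\cdot r}{|Y|},
\end{equation}
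where $M$ is a continuous martingale with $d[M]\le C\,dt$. In particular $M(t)=o(t)$ almost surely.

A monomorphic population playing $D$ solves
\begin{equation}\label{e:mono}
dX_i=X_i\big(f_i(t,X_i)\,dt+dE_i\big)+(XD)_i\,dt .
\end{equation}
The same change of variables shows that there is a unique global solution. When $f_i=\mu_i-\kappa_iz$ and $D$ is constant, this is the dispersal model of \citet{EHS} and \citet{HNY}. A \textbf{resident} is a pair $(x,D)$ of stationary processes solving \eqref{e:mono}.

\begin{proposition}\label{P:basic}
Let $X$ solve \eqref{e:mono} and put $N=|X|$. For each $q\ge1$,
\[
\E[N(t)^q\mid\F_0]\le C_q+e^{-t}N(0)^q,\qquad\text{and}\qquad \int_0^tN^2\,ds=O(t)\ \text{ almost surely}.
\]
A resident $x$ has moments of all orders. There is a nonrandom set $I$ of \emph{occupied} patches such that, almost surely, $x_i>0$ at all times if $i\in I$ and $x_i\equiv0$ otherwise.
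\end{proposition}

\begin{proof}
In \eqref{e:tot} we have $g\le K-kN/n$. So the drift of $N^q$ is at most $C_q-N^q$, which gives the first bound. For the second, integrate \eqref{e:tot} and use $\int_0^t N\,dM=o(\int_0^t N^2)+O(1)$ and $\int_0^tN\le(t\int_0^tN^2)^{1/2}$. For a resident,
\[
\E[N(0)^q\wedge R]\le\E[(C_q+e^{-t}N(0)^q)\wedge R].
\]
Let $t\to\infty$ and then $R\to\infty$. Finally, for $t>0$ the event $\{x_i(0)>0\}$ is contained in its translate $\{x_i(t)>0\}$. It is therefore invariant and has probability $0$ or $1$.
\end{proof}

\section{Dimorphic model, invasion rates and reproductive values}

Two morphs with strategies $D'$ and $D$ and total abundance $Z=X+Y$ obey
\begin{equation}\label{e:di}
\begin{aligned}
dX_i&=X_i\big(f_i(t,Z_i)\,dt+dE_i\big)+(XD')_i\,dt,\\
dY_i&=Y_i\big(f_i(t,Z_i)\,dt+dE_i\big)+(YD)_i\,dt.
\end{aligned}
\end{equation}
Any finite or countable family of morphs with finite total abundance acts as a single morph: the $i$-th row of its strategy is the average of the members' $i$-th rows, weighted by their abundances in patch $i$. Thus $Y$ may stand for any collection of competitors, residents include stationary polymorphisms, and Proposition~\ref{P:basic} applies to $Z$.

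The \textbf{invasion rate} of a strategy $D$ against a resident abundance $x$ is
\[
\I(x;D)=\limsup_{t\to\infty}\frac1t\log|\hat Y(t)|,
\]
where $\hat Y$ is the $(f(x),D)$-lineage with $\hat Y(0)=\one$. If $D$ is stationary, the subadditive ergodic theorem shows that this is an almost sure, nonrandom limit. We call $x$ \textbf{uninvadable} if $\I(x;D)\le0$ almost surely for every strategy $D$. The population is \textbf{viable} if $\I(0;D)>0$ for some stationary $D$.

If an individual in patch $j$ is worth $p_j>0$, the best rate of gain from movement out of patch $i$ is
\[
h_i(p)=\max_{d\in\D_i}d\cdot p .
\]
We have $h_i(p)/p_i=\eta_i(\log p)$, where $\eta_i(v)=\max_{d\in\D_i}\sum_jd_je^{v_j-v_i}$. The function $\eta_i$ is convex, bounded below, and unchanged when a constant is added to all coordinates of $v$.

A positive adapted process $p$ with $\log p$ c\`adl\`ag is a \textbf{reproductive value} for the growth rates $r$ if, for each $i$,
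\begin{equation}\label{e:L}
L_i(t)=\frac{p_i(t)}{p_i(0)}\,\cE_i(t)\exp\int_0^t\Big(r_i+\frac{h_i(p)}{p_i}\Big)ds
\end{equation}
is a supermartingale. The next lemma explains the name. Taking $b=\Psi D$ in it shows that no lineage can increase its expected value. Here and below we condition on $\F_0$, so initial values need not be integrable.

\begin{lemma}\label{L:acc}
Let $p$ be a reproductive value for $r$. Let $\Psi\ge0$ be a continuous adapted process with $d\Psi_i=\Psi_i(r_i\,dt+dE_i)+b_i\,dt$, and put $a=\Psi\cdot h(p)-p\cdot b$. Then $p\cdot\Psi+\int_0^\cdot a\,ds$ is a local supermartingale. If $a\ge0$, it is a nonnegative supermartingale.
\end{lemma}

\begin{proof}
Write $p_i\Psi_i=B_iL_i$. The process $B_i$ is nonnegative and absolutely continuous, and $L_i\,dB_i=(p_ib_i-\Psi_ih_i(p))\,dt$. Hence $d(p\cdot\Psi)+a\,dt=\sum_iB_i\,dL_i$. The last assertion follows from Fatou's lemma.
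\end{proof}

The following monotonicity inequality drives the existence proof.

\begin{lemma}\label{L:hell}
If $p$ and $\tilde p$ are reproductive values for $r$ and $\tilde r$, then $(\sqrt{p_i\tilde p_i})_i$ is a reproductive value for $(r+\tilde r)/2$. Suppose moreover that $r=f(x)$ and $\tilde r=f(\tilde x)$, where $x,\tilde x$ solve \eqref{e:mono} for strategies $D,\tilde D$. Put
\[
S=\sum_i\sqrt{p_i\tilde p_i}\,(x_i+\tilde x_i),\qquad W=\sum_i\sqrt{p_i\tilde p_i}\,(x_i-\tilde x_i)^2 .
\]
Then $S+\frac k2\int_0^\cdot W\,ds$ is a supermartingale.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $(L_i\tilde L_i)^{1/2}$ is a supermartingale. Since $\eta_i$ is convex, the process \eqref{e:L} for the geometric mean equals $(L_i\tilde L_i)^{1/2}$ times a nonincreasing factor. Now apply Lemma~\ref{L:acc} to $\Psi=x+\tilde x$. Here
\[
b_i=\tfrac12(x_i-\tilde x_i)(r_i-\tilde r_i)+(xD+\tilde x\tilde D)_i ,
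\]
so $a\ge kW/2$ by \eqref{e:f}.
\end{proof}

\section{The stochastic ideal free distribution}

Throughout Sections 4 and 5 we assume that the population is viable. Part (i) of our main theorem is proved in Appendix A and the other parts in Appendix B.

\begin{theorem}\label{T:main}
\leavevmode
\begin{enumerate}
\item[(i)] There are a resident $(x^*,D^*)$ with $|x^*|>0$ and a stationary reproductive value $p$ for $f(x^*)$ such that
\begin{equation}\label{e:ifd}
p\cdot x^*=1,\qquad (D^*p)_i=h_i(p)\quad\text{for every occupied patch }i .
\end{equation}
\item[(ii)] The abundance $x^*$ is uninvadable.
\item[(iii)] If $D$ is stationary and $\E D(0)$ is irreducible, then $\I(x^*;D)<0$ unless $Dp=h(p)$ almost surely.
\item[(iv)] For every resident abundance $x$,
\begin{equation}\label{e:inv}
\I(x;D^*)\ge k\,\E\sum_ip_i(0)\big(x_i(0)-x_i^*(0)\big)^2 .
\end{equation}
In particular, $x^*$ is the only uninvadable resident abundance.
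\end{enumerate}
\end{theorem}

We call $x^*$ the \textbf{stochastic ideal free distribution}. In example \eqref{e:ex}, condition \eqref{e:ifd} tells individuals to move from $i$ to $j$ at full speed when $(1-c_{ij})p_j>p_i$, and not at all when $(1-c_{ij})p_j<p_i$. By (iii), an irreducible stationary mutant is selected against as soon as it departs from this rule a positive fraction of the time. Uniqueness concerns the abundance rather than the strategy. This is unavoidable, because even in a constant environment many dispersal matrices can produce the same ideal free distribution.

\section{Global stability and exclusion}

Invasion rates describe morphs that are rare. The next theorem describes competition at all frequencies. Put
\[
Q(z)=\sum_ip_i(z_i-x^*_i)^2,\qquad H=p\cdot Z-1-\sum_{i\in I}p_ix_i^*\log\frac{X_i}{x_i^*},
\]
where $I$ is the set of patches occupied by $x^*$.

\begin{theorem}\label{T:global}
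In \eqref{e:di}, let $X$ play $D^*$ and let $Y$ play any strategy $D$. Take any initial values $X(0)\in(0,\infty)^n$ and $Y(0)\in[0,\infty)^n$.
\begin{enumerate}
\item[(i)] The total abundance approaches $x^*$. More precisely,
\[
\E\Big[\int_0^\infty\big(kQ(Z)+Y\cdot(h(p)-Dp)\big)\,dt\ \Big|\ \F_0\Big]\le H(0),
\]
$\E|Z(t)-x^*(t)|\to0$, and $t^{-1}\int_0^t|Z-x^*|\,ds\to0$ almost surely.
\item[(ii)] The share of reproductive value held by $X$ stays bounded away from zero. For all $a>0$,
\[
\Pr\Big\{\inf_{t\ge0}\frac{p\cdot X}{p\cdot Z}<e^{-a}\ \Big|\ \F_0\Big\}\le\frac{H(0)}a .
\]
\item[(iii)] If $Y'$ is one of the morphs making up $Y$ and plays $D'$, then
\[
\limsup_{t\to\infty}t^{-1}\log|Y'(t)|\le\I(x^*;D')\quad\text{almost surely}.
\]
So every competitor with a negative invasion rate dies out exponentially fast.
\end{enumerate}
\end{theorem}

The strategy $D^*$ may use the entire past. When some passive dispersal is unavoidable, it suffices that the population contain approximations of it.

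\begin{theorem}\label{T:approx}
Suppose that $\min_{D\in\D}D_{ij}>0$ for every edge. Let countably many morphs with stationary strategies $D^1,D^2,\dots$ compete, starting from abundances in $(0,\infty)^n$ with a finite sum. If $\inf_l\E|D^l(0)-D^*(0)|=0$, then their total abundance satisfies
\[
\lim_{t\to\infty}\frac1t\int_0^t\E|Z(s)-x^*(s)|\,ds=0 .
\]
\end{theorem}

Both theorems are proved in Appendix B. If $\F_0$ is countably generated up to null sets, the stationary strategies have a countable $L^1$-dense subset, which does not depend on $f$. Selection acting on this fixed pool of variation therefore finds the ideal free distribution of every viable landscape.

\subsection*{White noise selects against unconditional dispersal}
In the model of \citet{EHS} with finite dispersal rates, the resident needs no memory. We prove this in Appendix C.

\begin{theorem}\label{T:white}
Let $n\ge2$, let $f_i=\mu_i-\kappa_iz$ with constant coefficients, and let $\D$ be given by \eqref{e:ex}. Suppose that $\Sigma$ is positive definite and that $(\F_t)$ is generated by the increments of $E$.
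\begin{enumerate}
\item[(i)] One can take $D^*(t)=d(x^*(t))$ for a Borel function $d$. The values $p_i(t)$, $i\in I$, are also functions of $x^*(t)$.
\item[(ii)] Every constant irreducible $D\in\D$ has $\I(x^*;D)<0$. It is therefore excluded by the strategy $D^*$ in the sense of Theorem~\ref{T:global}(iii).
\end{enumerate}
\end{theorem}

\section{Free movement and interacting species}

\subsection*{Instantaneous movement}
In the patch-selection model of \citet{EHS}, two morphs of total sizes $X,Y>0$ are spread over the patches according to probability vectors $\alpha,\beta$. With $\rho_i=\mu_i-\kappa_i(\alpha_iX+\beta_iY)$ and $\kappa_i>0$,
\[
dX=X\,\alpha\cdot(\rho\,dt+dE),\qquad dY=Y\,\beta\cdot(\rho\,dt+dE).
\]
As in their Theorem 5.1, assume that $\Sigma$ is positive definite and that $\max_\alpha\alpha\cdot(\mu-\Sigma\alpha/2)>0$. The \emph{ideal rule} chooses $\alpha$ at each instant so that the risk-adjusted growth rates $\rho_i-(\Sigma\alpha)_i$ are equal where $\alpha_i>0$ and no larger elsewhere. Equivalently, $\alpha$ is the unique maximizer over the simplex of the strongly concave function
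\[
\sum_i\Big(\mu_i\alpha_i-Y\kappa_i\beta_i\alpha_i-\frac X2\kappa_i\alpha_i^2\Big)-\frac{\alpha\cdot\Sigma\alpha}2 .
\]
It is locally Lipschitz in $(X,Y,\beta)$. The next result answers the two questions on density-dependent strategies. Its first assertion is a num\'eraire argument of the kind used for survival strategies in asset markets \citep{Zh}.

\begin{proposition}\label{P:free}
If $X$ follows the ideal rule, then $Y/X$ is a supermartingale for every progressively measurable $\beta$. If $\beta$ is constant, then $Y/X\to0$ almost surely, unless both $\kappa_i\beta_i$ and $\mu_i-(\Sigma\beta)_i$ are independent of $i$. In that case $\alpha\equiv\beta$.
\end{proposition}

\begin{proof}
It\^o's formula gives
\[
d(Y/X)=(Y/X)\,(\beta-\alpha)\cdot\big((\rho-\Sigma\alpha)\,dt+dE\big),
\]
and the rule makes the drift nonpositive. This proves the first assertion. It also shows that $Y/X\to0$ on the event $\{\int_0^\infty|\alpha-\beta|^2dt=\infty\}$.

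Let $\beta$ be constant and put $N=X+Y$. Then $\alpha=\beta$ exactly when $\mu_i-N\kappa_i\beta_i-(\Sigma\beta)_i$ is maximal at every $i$ with $\beta_i>0$. If this holds for all $N>0$, letting $N\to\infty$ shows that $\beta$ has full support, and we are in the exceptional case. Otherwise, by continuity, there is a nondegenerate compact interval $J\subset(0,\infty)$ such that $|\alpha-\beta|\ge c$ whenever $N\in J$.

It remains to show that $N$ spends infinite time in $J$. If $N\to\infty$, the drift of $\log N$ tends to $-\infty$. If $N\to0$, the drift of $\log X$ tends to $\max_\alpha\alpha\cdot(\mu-\Sigma\alpha/2)>0$. So neither occurs, and $N$ returns to some compact subset of $(0,\infty)$ at arbitrarily late times. The process $\log N$ has locally bounded drift and a variance rate between two positive constants. After each visit to a given compact set it therefore spends a fixed positive time in $J$ during the next time unit, with conditional probability bounded below. The conditional Borel--Cantelli lemma completes the proof.
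\end{proof}

\subsection*{Coevolution at finite speed}
Consider now $m$ species, each with its own set $\D^s$ as in Section 2, obeying
\begin{equation}\label{e:web}
dx^s_i=x^s_i\big(f^s_i(x)\,dt+dE^s_i\big)+\big(x^sd^s(x)\big)_i\,dt .
\end{equation}
Let $(E^s_i)$ be a Brownian motion in $\R^{mn}$ with positive definite covariance. Let the $f_i^s$ be nonrandom and locally Lipschitz. Assume that, for some weights $c_s>0$,
\begin{equation}\label{e:diss}
|f^s_i(x)|\le K(1+|x|),\qquad\sum_{s,i}c_sx^s_if^s_i(x)\le K|x|-k|x|^2 .
\end{equation}
This covers self-limited Lotka--Volterra competitors and predator--prey webs arranged in trophic levels. The following theorem is proved in Appendix D.

\begin{theorem}\label{T:web}
There are Borel maps $d^s:(0,\infty)^{mn}\to\D^s$ with the following property. From every positive initial state, \eqref{e:web} has a unique strong solution. For every species $s$ and every strategy $D$ with values in $\D^s$, each nonzero $(f^s(x),D)$-lineage $Y$ satisfies
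\[
\limsup_{t\to\infty}\frac1t\log\frac{|Y(t)|}{|x^s(t)|}\le0\quad\text{almost surely}.
\]
\end{theorem}

\section{Discussion}

The ideal free distribution is useful because it makes a single prediction that does not depend on evolutionary history. Theorems~\ref{T:main} and~\ref{T:global} show that this feature survives environmental uncertainty, speed limits and dispersal costs. Local growth rates need no longer be equal. Instead, individuals move so as to gain reproductive value as fast as their constraints allow. Inequality \eqref{e:inv} adds that the selection pressure against a resident is at least proportional to its weighted mean squared distance from the prediction. Proposition~\ref{P:free} and Theorem~\ref{T:white} show that static strategies typically lose to responsive ones.

Three limitations should be noted. First, the globally stable morph in Theorem~\ref{T:global} responds to the environment: in the white-noise model it plays $d(x^*(t))$. A population at $x^*$ that applies $d$ to its actual abundance is equally uninvadable, but we have not shown that this feedback version is stable against abundant competitors. Second, individuals are ideal in the sense that they may use all of $\F_t$. Theorem~\ref{T:approx} covers approximations, but not a fixed restriction to local cues. Third, for interacting species we prove existence only. Our uniqueness and stability arguments use the fact that growth in a patch is limited by the abundance of one species in that patch. Identifying the food webs for which those conclusions persist remains open.

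\section*{Appendix A: Proof of Theorem~\ref{T:main}(i)}
\renewcommand{\thesection}{A}\setcounter{equation}{0}\setcounter{lemma}{0}

We solve a regularized problem on $[0,T]$, prove estimates that are uniform in $T$, and show that the solutions are Cauchy after averaging over time shifts.

\subsection*{Step 1: a finite horizon}
Fix $T\ge1$ and put $\epsilon=1/T$. We modify the model in two ways.

First, stop $E$ and $\cE$ at the exit time $\tau$ of $E$ from a ball so large that $\Pr\{\tau\le T\}\le1/T$. Then each $\cE_i$ lies between positive constants on $[0,T]$.

Second, replace each row $d\in\D_i$ by $d-\epsilon\|d\|^2e_i$, where $\|\cdot\|$ is the Euclidean norm and $e_i$ is the $i$-th unit vector. Let $h^\epsilon$ be the resulting version of $h$. For $p>0$, the maximum defining $h_i^\epsilon(p)$ is attained only when $d$ is the projection of $p/(2\epsilon p_i)$ onto $\D_i$. Let $D^\epsilon(p)\in\D$ have these projections as rows, and let $A(p)$ be the corresponding modified matrix. Both are locally Lipschitz on $(0,\infty)^n$, and
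\begin{equation}\label{e:eps}
0\le D^\epsilon_{ij}-A_{ij}\le C\epsilon,\qquad h_i(p)-C\epsilon p_i\le h_i^\epsilon(p)\le h_i(p),
\end{equation}
with $C$ independent of $T$. Lemmas~\ref{L:acc} and~\ref{L:hell} hold in the modified model, because their proofs use neither the convexity of $\D$ nor the law of $E$.

\begin{lemma}\label{L:fin}
In the modified model there is a pair $(x,p)$ on $[0,T]$ such that $x$ solves \eqref{e:mono} with strategy $A(p)$, $p$ is a reproductive value for $f(x)$, and
\[
x(0)=\one,\qquad p(T)=\one/|x(T)|,\qquad p\cdot x=1 .
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $T$. We couple the forward equation with the backward equation
\begin{equation}\label{e:back}
\cE_i(t)p_i(t)=\E\Big[\frac{\cE_i(T)}{|x(T)|}+\int_t^T\cE_i\big(p_if_i(u,x_i)+h_i^\epsilon(p)\big)\,du\ \Big|\ \F_t\Big].
\end{equation}
Following the method of \citet{De}, we patch together short-time solutions by means of an a priori Lipschitz bound.

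\emph{Bounds.} Put $\hat x_i=x_i/\cE_i$. For suitable $C_1,C_2$, the inequalities $|\hat x(t)|\le ne^{C_1t}$ and $\hat x_i(t)\ge e^{-C_2t}$ propagate forward on $[0,T]$ under every strategy. Call an $\F_t$-measurable state \emph{admissible} at time $t$ if it satisfies them.

For a given admissible path $x$, equation \eqref{e:back} is globally Lipschitz in $p\in\R^n$, so Picard iteration gives a unique bounded solution. Choosing maximizing rows in $h^\epsilon(p)$ makes the equation linear and cooperative. Hence $p(t)$ is the conditional expectation of a matrix applied to the terminal value, where the matrix is bounded and nonnegative and its diagonal is bounded away from zero. Thus $c\le p_i\le C$.

For a solution of the coupled system, the processes \eqref{e:L} (with $h^\epsilon$) are bounded martingales. Since $A(p)p=h^\epsilon(p)$, the computation in Lemma~\ref{L:acc} shows that $p\cdot x$ is a bounded martingale. Its terminal value is $1$, so $p\cdot x=1$.

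\emph{Lipschitz estimate.} Take two solutions on $[s,T]$ with admissible initial states, and let $\delta x,\delta p$ be their differences. Put $a_i=\sqrt{p_i}$ and $\tilde a_i=\sqrt{\tilde p_i}$. Since $p\cdot x=\tilde p\cdot\tilde x=1$,
\[
S-2=-\sum_i(a_i-\tilde a_i)^2x_i-\sum_i(a_i-\tilde a_i)\tilde a_i\,\delta x_i\le C|\delta p|\,|\delta x| .
\]
At time $T$,
\[
S-2=\frac{(|x|^{1/2}-|\tilde x|^{1/2})^2}{(|x||\tilde x|)^{1/2}}\ge c|\delta p|^2 .
\]
With $\|\cdot\|_2$ denoting the $L^2(\Pr)$ norm, Lemma~\ref{L:hell} gives
\begin{equation}\label{e:lip}
\|\delta p(T)\|_2^2+\int_s^T\|\delta x\|_2^2\,dt\le C\|\delta p(s)\|_2\|\delta x(s)\|_2 .
\end{equation}
Gronwall's inequality in \eqref{e:back} bounds $\|\delta p(s)\|_2^2$ by a constant times the left side of \eqref{e:lip}. Therefore $\|\delta p(s)\|_2\le C_3\|\delta x(s)\|_2$, with $C_3$ independent of $s$, and solutions are unique.

\emph{Continuation.} Suppose that the system is solvable on $[s,T]$ from every admissible state $\xi$, as it is for $s=T$. Write $U(\xi)=p(s)$, and let $0<\sigma\le s\wedge1$. Given a continuous admissible path $x$ on $[s-\sigma,s]$, solve the backward equation there with terminal value $U(x(s))$. As above, the solution $p$ lies in a fixed compact subset of $(0,\infty)^n$. Then solve the forward equation with strategy $A(p)$ from a prescribed admissible state at time $s-\sigma$.

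By Gronwall's inequality, the resulting map on paths has Lipschitz constant at most $C(1+C_3)\sigma$ for the norm $\|\sup_t|x(t)|\|_2$. It is a contraction for all $\sigma$ below a threshold independent of $s$. Joining its fixed point to the solution on $[s,T]$ solves the system on $[s-\sigma,T]$. Finitely many steps reach time $0$.
\end{proof}

\subsection*{Step 2: uniform estimates}
From now on constants do not depend on $T$. Write $(x^T,p^T)$, or just $(x,p)$, for the pair in Lemma~\ref{L:fin}. Put
\[
N=|x|,\qquad\lambda=\log N,\qquad v_i=\log(Np_i).
\]
By \eqref{e:eps}, $p$ is a reproductive value for the rates $f(x)-C\epsilon$ with the \emph{original} set $\D$ and the stopped noise. Equation \eqref{e:tot} and the proof of Proposition~\ref{P:basic} give
\begin{equation}\label{e:mom}
\E N(s)^q\le C_q,\qquad\E|\lambda(s+u)-\lambda(s)|^2\le C_\ell\quad(0\le u\le\ell).
\end{equation}

Jensen's inequality gives $\E\log L_i(T)\le0$. Since $p_i(0)\le1$ and $p_i(T)=1/N(T)$, it follows that $\E\int_0^Th_i(p)/p_i\,ds\le CT$. For each edge, $h_i(p)/p_i\ge D^\circ_{ij}p_j/p_i-C$. Moreover $p\cdot x=1$ forces $\min_i v_i\le0\le\max_i v_i$. By irreducibility, each coordinate of $v$ is thus bounded in absolute value by the sum of $\log^+(p_j/p_i)$ over the edges. Hence
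\begin{equation}\label{e:har}
\avg\E\frac{p_j}{p_i}\,ds\le C\ \text{ for each edge},\qquad\avg\E|v|^2\,ds\le C .
\end{equation}

\subsection*{Step 3: the population is rarely small}
We claim that
\begin{equation}\label{e:tight}
\lim_{R\to\infty}\limsup_{T\to\infty}\avg\Pr\{\lambda(s)\le-R\}\,ds=0 .
\end{equation}
Choose a stationary $D'$ with $\gamma=\I(0;D')>0$, and fix $\ell>1$. Consider the strategy that plays $D^\circ$ on $[s,s+1]$ and $D'$ on $[s+1,s+\ell]$. Let $G(s)$ be the smallest size at time $s+\ell$ of a lineage with this strategy and rates $f(0)$, started at time $s$ from one of the unit vectors. Let $G$ be the same quantity for $s=0$ and the unstopped noise.

The propagator over the first time unit has positive entries, so $\ell^{-1}\log G\to\gamma$ almost surely. By \eqref{e:tot} these variables are bounded in $L^2$, so the convergence also holds in $L^1$. Since $G(s)=G\circ\theta_s$ on $\{\tau>T\}$, the same $L^2$ bound gives
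\[
\E|\log G(s)-\log G\circ\theta_s|\le C_\ell T^{-1/2}.
\]

Let $Y$ be the lineage with this strategy, rates $f(x)-C\epsilon$, and $Y(s)=x(s)$. Lemma~\ref{L:acc} gives $\E[(p\cdot Y)(s+\ell)\mid\F_s]\le1$. On the other hand,
\[
(p\cdot Y)(s+\ell)\ge\frac{e^{-|v(s+\ell)|}}{N(s+\ell)}\,N(s)\,G(s)\exp\Big(-K\int_s^{s+\ell}N\,du-C\epsilon\ell\Big).
\]
Take logarithms and use $\E[N(s+u)\mid\F_s]\le e^{Ku}N(s)$ to get
\begin{equation}\label{e:drift}
\E[\lambda(s+\ell)-\lambda(s)\mid\F_s]\ge\E\big[\log G(s)-|v(s+\ell)|\ \big|\ \F_s\big]-C_\ell(N(s)+\epsilon).
\end{equation}

Let $\chi$ equal $1$ on $(-\infty,-2R]$, equal $0$ on $[-R,\infty)$, and be linear in between. Put $\psi(y)=-\int_y^\infty\chi$. Then $-|y|\le\psi(y)\le0$ and
\[
\psi(y')-\psi(y)\ge\chi(y)(y'-y)-\frac{(y'-y)^2}{2R}.
\]
Apply this with $y=\lambda(s)$ and $y'=\lambda(s+\ell)$, take expectations, and integrate over $s\in[0,T-\ell]$. The left side telescopes to at most $C_\ell$. By \eqref{e:mom}, \eqref{e:har} and \eqref{e:drift},
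\[
\gamma\ell\,\limsup_{T\to\infty}\avg\E\chi(\lambda(s))\,ds\le\E|\log G-\gamma\ell|+C+C_\ell(e^{-R}+R^{-1}),
\]
where $C$ does not depend on $\ell$. Divide by $\ell$, let $R\to\infty$, and then let $\ell\to\infty$. This proves \eqref{e:tight}.

\subsection*{Step 4: the Cauchy property}
The variables $\xi^T(s)=x^T(s)\circ\theta_{-s}$ are $\F_0$-measurable. We claim that
\begin{equation}\label{e:cauchy}
\lim_{T,T'\to\infty}\frac1{TT'}\int_0^T\!\!\int_0^{T'}\E|\xi^T(s)-\xi^{T'}(s')|\,ds'\,ds=0 .
\end{equation}
For $a\in[-T',T]$ compare $(x^T,p^T)$ with the shifted pair
\[
(\tilde x,\tilde p)(t)=(x^{T'},p^{T'})(t-a)\circ\theta_a
\]
on their common time interval $J_a=[a^+,T\wedge(a+T')]$. Note that
\[
x^T(t)-\tilde x(t)=\big(\xi^T(t)-\xi^{T'}(t-a)\big)\circ\theta_t .
\]
Define $S_a,W_a$ as in Lemma~\ref{L:hell}. Let $\Omega_a$ be the event that neither noise is stopped within its horizon, so that $\Pr(\Omega_a^c)\le1/T+1/T'$.

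Until one of the noises is stopped, the proof of Lemma~\ref{L:hell} applies with the original $\D$. By \eqref{e:eps}, there is an additional drift of at most $C(1/T+1/T')S_a$. Since $J_a$ has length at most $T\wedge T'$, an integrating factor gives
\begin{equation}\label{e:over}
\E\Big[\int_{J_a}W_a\,dt\,;\ \Omega_a\cap\{S_a(a^+)\le R\}\Big]\le CR .
\end{equation}

Now choose $(s,s')=(t,t-a)$ uniformly from $[0,T]\times[0,T']$, independently of the environment. The density of $a$ is at most $1/(T\vee T')$. At time $a^+$ one of the two solutions is at its initial time, where $x=\one$ and $p_i\le1$. Hence
\[
S_a(a^+)\le(n+N)e^{|v|/2}N^{-1/2},
\]
with the right side evaluated for the other solution at age $|a|$. By \eqref{e:mom}, \eqref{e:har} and \eqref{e:tight}, $S_a(a^+)$ is bounded in probability as $T,T'\to\infty$.

Integrating \eqref{e:over} over $a$ and dividing by $TT'$ gives a bound $CR(T+T')/(TT')$, which tends to $0$. So $W_a(t)\to0$ in probability. The weights in $W_a$ are at least $e^{-(|v|+|\tilde v|)/2}(N\tilde N)^{-1/2}$, whose reciprocal is bounded in probability. Thus $x^T(t)-\tilde x(t)\to0$ in probability, and by \eqref{e:mom} in $L^1$. This is \eqref{e:cauchy}.

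By \eqref{e:cauchy}, the averages $\avg\xi^T(s)\,ds$ are Cauchy in $L^1(\F_0)$. Their limit $\xi^*$ satisfies
\begin{equation}\label{e:conv}
\avg\E|\xi^T(s)-\xi^*|^q\,ds\to0
\end{equation}
for $q=1$, again by \eqref{e:cauchy}, and then for all $q$ by \eqref{e:mom}. By \eqref{e:tight}, $|\xi^*|>0$ almost surely. Put $x^*(t)=\xi^*\circ\theta_t$.

\subsection*{Step 5: passage to the limit}
Along a sequence $T\to\infty$ the averages
\[
\bar D^T=\avg D^\epsilon(p^T(s))\circ\theta_{-s}\,ds,\qquad\bar v^T=\avg v(s)\circ\theta_{-s}\,ds
\]
converge weakly in $L^2(\F_0)$, by \eqref{e:har}. Their limits generate stationary processes $D^*$ and $v^*$. By convexity, $D^*$ takes values in $\D$.

Fix $t>0$, and let $\langle\cdot\rangle$ denote composition with $\theta_{-s}$ followed by averaging over $s\in[0,T-t]$. Uniformly in $u\in[0,t]$, we have in $L^2$
\begin{equation}\label{e:shift}
\langle D^\epsilon(p^T(s+u))\rangle=\bar D^T\circ\theta_u+o(1),\qquad\langle v(s+u)\rangle=\bar v^T\circ\theta_u+o(1).
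\end{equation}
Indeed, by \eqref{e:har}, omitting a set of times of length $t$ changes the averages by $O(\sqrt{t/T})$.

The forward equation reads
\[
\frac{\cE_i(s)x_i(s+t)}{\cE_i(s+t)}=x_i(s)+\int_0^t\frac{\cE_i(s)}{\cE_i(s+u)}\big[x_if_i(x_i)+(xA(p))_i\big](s+u)\,du .
\]
Apply $\langle\cdot\rangle$. By \eqref{e:eps}, \eqref{e:conv} and $\Pr\{\tau\le T\}\to0$, we may replace $A$ by $D^\epsilon$, the shifted abundances by $x^*$, and the stopped noise by $E$, with an error that vanishes in $L^1$. What remains is affine in $\bar D^T\circ\theta_u$, so we can pass to the weak limit. Hence $x^*$ has a continuous version and $(x^*,D^*)$ is a resident.

The supermartingale property of $p^T$ says that
\[
\E\Big[\exp\Big(v_i(s+t)-v_i(s)+\int_0^t\eta_i(v(s+u))\,du+\Gamma(s)\Big)\ \Big|\ \F_s\Big]\le1,
\]
where
\[
\Gamma(s)=\lambda(s)-\lambda(s+t)+\int_s^{s+t}(f_i(u,x_i)-C\epsilon)\,du+\log\frac{\cE_i(s+t)}{\cE_i(s)} .
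\]
By \eqref{e:conv}, the positivity of $|x^*|$, and the uniform integrability in \eqref{e:mom}, $\langle\Gamma(s)\rangle$ converges in $L^1$ to
\[
\Gamma^*=\log\frac{|x^*(0)|}{|x^*(t)|}+\int_0^tf_i(u,x_i^*)\,du+\log\cE_i(t).
\]
The exponential above is a convex function of the pair consisting of the path $v$ and the number $\Gamma$. So the inequality, now conditional on $\F_0$, persists when $v(s+u)$ and $\Gamma(s)$ are replaced by $\langle v(s+u)\rangle$ and $\langle\Gamma(s)\rangle$. It also persists under convex combinations over different $T$.

By Mazur's lemma, suitable convex combinations of the $\bar v^T$, taken from ever later terms of the sequence, converge strongly to $v^*(0)$. Use \eqref{e:shift}, pass to an almost everywhere convergent subsequence, and apply Fatou's lemma, recalling that $\eta_i$ is bounded below. We obtain
\[
\E\Big[\exp\Big(v^*_i(t)-v^*_i(0)+\int_0^t\eta_i(v^*)\,du+\Gamma^*\Big)\ \Big|\ \F_0\Big]\le1 .
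\]
In particular, the integral is finite almost surely.

Put $p_i=e^{v_i^*}/|x^*|$. By stationarity, the process \eqref{e:L} with $r=f(x^*)$ is a strictly positive supermartingale. It is continuous in probability, so it has a c\`adl\`ag version, and this version is locally bounded away from zero. Thus $p$ is a stationary reproductive value for $f(x^*)$. The same use of convexity and Fatou's lemma in \eqref{e:har} gives
\begin{equation}\label{e:edge}
\E[p_j(0)/p_i(0)]<\infty\quad\text{for each edge}.
\end{equation}

Finally, $p\cdot x^*$ is a positive stationary supermartingale by Lemma~\ref{L:acc}. Jensen's inequality for the bounded, increasing, strictly concave function $y/(1+y)$ shows that it is constant in time. By ergodicity it is nonrandom, and we rescale $p$ to make it $1$. Lemma~\ref{L:acc} then forces the nonnegative quantity $x^*\cdot(h(p)-D^*p)$ to vanish. This proves \eqref{e:ifd}. \qed

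\section*{Appendix B: Proofs of Theorems~\ref{T:main}(ii)--(iv), \ref{T:global} and~\ref{T:approx}}
\renewcommand{\thesection}{B}\setcounter{equation}{0}\setcounter{lemma}{0}

Throughout this appendix $r=f(x^*)$.

\begin{lemma}\label{L:temp}
Almost surely, $l^{-1}\log p_i(l)\to0$ as $l\to\infty$ through the integers, and $\limsup_{t\to\infty}t^{-1}\log p_i(t)\le0$.
\end{lemma}

\begin{proof}
By \eqref{e:L},
\[
\sup_{0\le t\le1}\log\frac{p_i(t)}{p_i(0)}\le\log\sup_{0\le t\le1}L_i(t)+C\Big(1+\int_0^1|x^*|\,dt+\sup_{0\le t\le1}|E(t)|\Big).
\]
The right side is integrable, since $\Pr\{\sup L_i\ge y\}\le1/y$. So the increments $\log p_i(l+1)-\log p_i(l)$ have integrable positive parts. By the ergodic theorem, $l^{-1}\log p_i(l)$ converges almost surely in $[-\infty,\infty)$. By stationarity it tends to $0$ in probability, so the limit is $0$. The displayed bound and the Borel--Cantelli lemma handle noninteger times.
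\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(ii) and (iii)]
Let $\hat Y$ be the $(r,D)$-lineage started from $\one$. Put $V=p\cdot\hat Y$ and $\varrho=\hat Y\cdot(h(p)-Dp)/V\ge0$. By Lemma~\ref{L:acc}, $V\exp\int_0^\cdot\varrho$ is a nonnegative local supermartingale, so its paths are bounded. By \eqref{e:tot} and $r_i\le K$, the upper limit defining $\I$ may be taken along the integers. Lemma~\ref{L:temp} now gives
\[
\I(x^*;D)\le-\liminf_{t\to\infty}\frac1t\int_0^t\varrho\,ds\le0 .
\]
This proves (ii).

For (iii), let $\zeta_\ell(t)$ be the smallest entry of the propagator of \eqref{e:lin} over $[t-\ell,t]$, divided by the sum of its entries. This process is stationary, and
\begin{equation}\label{e:zeta}
\hat Y_i(t)/|\hat Y(t)|\ge\zeta_\ell(t)\qquad(t\ge\ell,\ 1\le i\le n).
\end{equation}
If $i\ne j$ and $\E D_{ij}(0)>0$, then $\int_{-\infty}^0D_{ij}\,dt=\infty$ by ergodicity. Since $\E D(0)$ is irreducible, it follows that $\Pr\{\zeta_\ell(0)>0\}\to1$ as $\ell\to\infty$. We have $\varrho\ge\zeta_\ell|h(p)-Dp|/|p|$ for $t\ge\ell$. Unless $Dp=h(p)$ almost surely, this stationary lower bound has positive mean for large $\ell$. The ergodic theorem then gives $\I(x^*;D)<0$.
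\end{proof}

The remaining proofs rest on the fact that relative entropy is transported by dispersal no faster than a population is. For a strategy $D$ define
\[
\Delta(D)=\sum_{i\in I}x_i^*\Big(p_i(D^*_{ii}-D_{ii})+\sum_{j\ne i}p_jD^*_{ij}\log\frac{D^*_{ij}}{D_{ij}}\Big),
\]
where terms with $D^*_{ij}=0$ are zero. Note that $\Delta(D^*)=0$.

\begin{lemma}\label{L:ent}
Let $X$ be a $(g,D)$-lineage with positive coordinates. Put
\[
\phi_i=X_i-x_i^*-x_i^*\log(X_i/x_i^*)\ \ (i\in I),\qquad\phi_i=X_i\ \ (i\notin I).
\]
Then $\phi\ge0$ and
\[
d\phi_i=\phi_i(r_i\,dt+dE_i)+\big[(X_i-x_i^*)(g_i-r_i)+m_i\big]dt,
\]
where $p\cdot m\le\phi\cdot h(p)+\Delta(D)$.
\end{lemma}

\begin{proof}
For $j\in I$ the ratio $y_j=X_j/x_j^*$ is absolutely continuous, because the noise cancels. Differentiating $\phi_j=x_j^*(y_j-1-\log y_j)$ gives the stated equation with
\[
m_j=(1-1/y_j)(XD)_j-(x^*D^*)_j\log y_j .
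\]
For $j\notin I$ it holds with $m_j=(XD)_j$. Dropping the nonpositive terms $-p_jX_iD_{ij}/y_j$ with $i\notin I$ and $j\in I$, we get
\[
p\cdot m\le X\cdot h(p)-\sum_{i,j\in I}x_i^*p_j\Big(D_{ij}\frac{y_i}{y_j}+D^*_{ij}\log y_j\Big).
\]
For $j\ne i$, the inequality $z\ge1+\log z$ shows that the bracket is at least
\[
D^*_{ij}(1+\log y_i)-D^*_{ij}\log(D^*_{ij}/D_{ij}).
\]
For $j=i$ the bracket equals $D^*_{ii}(1+\log y_i)-(D^*_{ii}-D_{ii})$. Also $D^*_{ij}=0$ for $i\in I$ and $j\notin I$, because $x_j^*\equiv0$. Therefore
\[
p\cdot m\le X\cdot h(p)-\sum_{i\in I}x_i^*(1+\log y_i)(D^*p)_i+\Delta(D).
\]
By \eqref{e:ifd}, the right side is $\phi\cdot h(p)+\Delta(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(iv)]
Let $\hat Y$ be the $(f(x),D^*)$-lineage started from $\one$. If $x=x^*$, then $\hat Y\ge x^*/|x^*(0)|$, so $\I(x;D^*)\ge0$ as required.

Otherwise $\E Q(x)\in(0,\infty]$. Fix $\gamma>\max(\I(x;D^*),0)$. For $T>0$ apply Lemma~\ref{L:ent} to $X=e^{-\gamma T}\hat Y$, and Lemma~\ref{L:acc} to $\Psi=x+\phi$. By \eqref{e:f},
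\[
a\ge-\sum_ip_i(x_i+X_i-x_i^*)\big(f_i(t,x_i)-r_i\big)\ge kQ(x)-K\sum_ip_iX_i|x_i-x_i^*| .
\]
Let $\tau_T$ be the first time at which $K\int_0^t\sum_ip_iX_i|x_i-x_i^*|\,ds$ reaches $1$. Up to $\tau_T$ the local supermartingale of Lemma~\ref{L:acc} is bounded below. Hence
\[
k\,\E\Big[\int_0^{T\wedge\tau_T}Q(x)\,dt\ \Big|\ \F_0\Big]\le1+p(0)\cdot\Psi(0)\le\gamma T+\Xi,
\]
where $\Xi$ is a finite $\F_0$-measurable variable that does not depend on $T$. The last inequality uses $p\cdot x^*=1$.

By Lemma~\ref{L:temp}, Proposition~\ref{P:basic} and the choice of $\gamma$,
\[
e^{-\gamma T}\int_0^T|p|\,|\hat Y|\,|x-x^*|\,dt\to0\quad\text{almost surely}.
\]
So $\tau_T>T$ for all large $T$. Divide by $T$ and use the ergodic theorem and the conditional Fatou lemma to get $k\,\E Q(x)\le\gamma$. Thus $\max(\I(x;D^*),0)\ge k\,\E Q(x)>0$, which proves \eqref{e:inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:global}]
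For later use, let $X$ play a strategy $D'$ for which $\Delta(D')$ is locally integrable. Apply Lemma~\ref{L:ent} with $g=f(Z)$, and Lemma~\ref{L:acc} to $\Psi=Y+\phi$. Then $p\cdot\Psi=H$. The growth terms of $X$ and $Y$ combine to give
\[
b_i=(Z_i-x_i^*)\big(f_i(t,Z_i)-r_i\big)+(YD)_i+m_i .
\]
Therefore
\begin{equation}\label{e:key}
a\ge kQ(Z)+Y\cdot(h(p)-Dp)-\Delta(D').
\end{equation}
Taking $D'=D^*$ proves the first inequality in (i), and shows that $H$ is a nonnegative supermartingale.

By Jensen's inequality with the weights $p_ix_i^*$,
\[
H\ge p\cdot Z-1-\log(p\cdot X)\ge\log\frac{p\cdot Z}{p\cdot X}.
\]
So (ii) follows from the maximal inequality.

We have $|Z-x^*|^2\le nQ(Z)/\min_ip_i$. The process $\min_ip_i$ is positive and stationary, and $Z$ and $x^*$ have bounded second moments. Thus for each $\delta>0$ there is $C_\delta$ such that, for all sufficiently large $R$ and all $t\ge0$,
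\begin{equation}\label{e:L1}
F(t):=\E|Z(t)-x^*(t)|\le\delta+C_\delta\,\E\big[Q(Z)(t);\,H(0)\le R\big]^{1/2}.
\end{equation}
Hence $(F-\delta)^+$ is square integrable on $[0,\infty)$. The equations and the moment bounds give $|F(t+u)-F(t)|\le C\sqrt u$ for $0\le u\le1$. It follows that $F(t)\to0$.

For the pathwise statement, note that $\int_0^\infty Q(Z)\,dt<\infty$ almost surely. So the times at which $\min_ip_i\ge\delta$ contribute nothing to the long-run average of $|Z-x^*|$. By the Cauchy--Schwarz inequality, Proposition~\ref{P:basic} and the ergodic theorem, the other times contribute at most a finite random multiple of $\Pr\{\min_ip_i(0)<\delta\}^{1/2}$. Letting $\delta\to0$ completes (i).

Finally, let $\hat Y$ be the lineage that defines the invasion rate in (iii). Comparison gives
\[
|Y'(t)|\le|Y'(0)|\,|\hat Y(t)|\exp\Big(K\int_0^t|Z-x^*|\,ds\Big),
\]
so (iii) follows from (i).
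\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:approx}]
The rates on edges are bounded below and $x_i^*p_i\le1$. Hence
\[
|\Delta(D^l)|\le C|D^l-D^*|\Big(1+\sum_{\text{edges}}p_j/p_i\Big).
\]
By \eqref{e:edge} and dominated convergence, $\inf_l\E|\Delta(D^l)|=0$. Let $X$ be the $l$-th morph and $Y$ the sum of the others. By \eqref{e:key} and localization,
\[
k\,\E\Big[\int_0^tQ(Z)\,ds\,;\,H(0)\le R\Big]\le R+t\,\E|\Delta(D^l)| .
\]
The constant $C_\delta$ in \eqref{e:L1} does not depend on $l$. Therefore
\[
\limsup_{t\to\infty}\frac1t\int_0^tF\,ds\le\delta+C_\delta\big(\E|\Delta(D^l)|/k\big)^{1/2}.
\]
Take the infimum over $l$ and then let $\delta\to0$.
\end{proof}

\section*{Appendix C: Proof of Theorem~\ref{T:white}}

(i) Let $\omega^-$ and $\omega^+$ be the increments of $E$ before and after time $0$. On an extended space, let $\tilde\omega^-$ be a conditionally independent copy of $\omega^-$ given $x^*(0)$, with $(\omega^-,\tilde\omega^-)$ independent of $\omega^+$. Evaluate $(x^*,D^*,p)$ at $(\tilde\omega^-,\omega^+)$ to obtain $(\tilde x,\tilde D,\tilde p)$. For $t\ge0$, both triples have the properties in Theorem~\ref{T:main}(i) in the joint filtration, and $\tilde x(0)=x^*(0)$.

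With $S$ and $W$ as in Lemma~\ref{L:hell},
\[
S(0)=2-\sum_ix_i^*(0)\big(\sqrt{p_i(0)}-\sqrt{\tilde p_i(0)}\big)^2\le2 .
\]
The variable $\log p(0)$ can be approximated in probability by functions of the increments of $E$ on $[-\ell,0]$. The two noises agree after time $0$, so $\log p(t)-\log\tilde p(t)\to0$ in probability. Since $p\cdot x^*=\tilde p\cdot\tilde x=1$, this gives $S(t)\to2$ in probability. Lemma~\ref{L:hell} and Fatou's lemma yield
\[
2+\frac k2\,\E\int_0^\infty W\,dt\le\E S(0)\le2 .
\]
Thus $\tilde x=x^*$ on $[0,\infty)$, and $\tilde p_i(0)=p_i(0)$ for $i\in I$.

Comparing drifts gives $x^*D^*=\tilde x\tilde D$ at almost every positive time. By continuity in probability this also holds at time $0$. A variable that equals its conditionally independent copy given $x^*(0)$ is a function of $x^*(0)$. This applies to $p_i(0)$ for $i\in I$, and to $x^*(0)D^*(0)$. Define $d(x^*(0))=\E[D^*(0)\mid x^*(0)]\in\D$. Then $x^*d(x^*)=x^*D^*$. So $(x^*,d(x^*))$ is a resident with $x^*\cdot(h(p)-d(x^*)p)=0$, and it satisfies \eqref{e:ifd}.

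\smallskip
(ii) Suppose that $\I(x^*;D)=0$. By Theorem~\ref{T:main}(iii), $Dp=h(p)$. So $(1-c_{ij})p_j\ge p_i$ whenever $i\ne j$ and $D_{ij}>0$. By irreducibility all the $p_i$ are equal. Hence $p_i=1/N$ with $N=|x^*|$, and $h(p)=0$.

Put $\alpha=x^*/N$ and $r=f(x^*)$. By \eqref{e:ifd}, $dN=N\alpha\cdot(r\,dt+dE)$. It\^o's formula shows that the drift of $L_i$ is $L_i\,(e_i-\alpha)\cdot(r-\Sigma\alpha)$. The numbers $(e_i-\alpha)\cdot(r-\Sigma\alpha)$ are therefore nonpositive, and their $\alpha$-weighted sum is zero. So $r_i-(\Sigma\alpha)_i$ takes the same value in all occupied patches at all times.

Suppose that two patches $i\ne j$ are occupied. Then the function
\[
F(x)=\mu_i-\kappa_ix_i-\mu_j+\kappa_jx_j-\frac{(\Sigma x)_i-(\Sigma x)_j}{|x|}
\]
vanishes along $x^*$. Its martingale part vanishes too. Since $\Sigma$ is positive definite, $x_l^*\partial_lF(x^*)=0$ for every $l$. The last term of $F$ is homogeneous of degree zero, so summing over $l$ gives $\kappa_ix_i^*=\kappa_jx_j^*$ at all times. This is impossible, because $\log(x_i^*/x_j^*)$ has martingale part $E_i-E_j$.

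So only one patch $i$ is occupied. Let $\hat Y$ be the $(r,D)$-lineage started from $\one$. Then $V=|\hat Y|/N$ is a continuous positive supermartingale, and $dV/V$ has martingale part $dM=(\hat Y/|\hat Y|-e_i)\cdot dE$. By \eqref{e:zeta} and $n\ge2$, $\liminf_{t\to\infty}[M](t)/t>0$. Since $\log V\le\log V(0)+M-[M]/2$, the process $V$ decays exponentially. Lemma~\ref{L:temp} now gives $\I(x^*;D)<0$, a contradiction. \qed

\section*{Appendix D: Proof of Theorem~\ref{T:web}}
\renewcommand{\thesection}{D}\setcounter{equation}{0}\setcounter{lemma}{0}

We construct reproductive values as functions of the state. As in the finite-state games of \citet{BCCD}, nondegenerate common noise supplies the regularity. We work in the coordinates $y=\log x\in\R^{mn}$, fix $q>mn$, and use the $W^{2,q}$ theory of \citet[Chapter 9]{GT}.

For a measurable rule $d=(d^s)$, the generator $\mathcal L^d$ of $y$ has constant, positive definite second-order coefficients. Its drift is affine in $d$ and locally bounded, uniformly in $d$. Fix a species and suppress its index. Let $\Lambda^d$ be the matrix with zero row sums and off-diagonal entries $\Lambda^d_{lj}=x_jd_{jl}/x_l$. For the row vector $w$ with entries $w_j=p_jx_j$, consider the linear system
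\begin{equation}\label{e:pde}
\mathcal L^dw+w\Lambda^d=0,\qquad\text{that is,}\qquad\mathcal L^dw_j=p_j(xd)_j-x_j(dp)_j .
\end{equation}

\subsection*{A fixed point on a ball}
Solve \eqref{e:pde} on a ball $B$, for each species, with boundary values $w=x^s/|x^s|$. Run the diffusion with generator $\mathcal L^d$ until its exit time $\tau$ from $B$. Let $P$ solve $P'=\Lambda^d(y(t))P$ from the identity, so that $P(t)$ is a stochastic matrix. It\^o's formula holds for $W^{2,q}$ functions of a nondegenerate diffusion \citep[Section 2.10]{Kr}. It shows that any $W^{2,q}$ solution satisfies
\[
w(y)=\E_y[w(y(\tau))P(\tau)].
\]
This gives uniqueness, and existence follows from the Fredholm alternative. It also shows that $w$ takes values in the probability simplex. The elliptic estimates then bound $w$ in $W^{2,q}(B)$, uniformly in $d$.

The rules on $B$ form a convex, weakly compact subset of $L^2(B)$. The map $d\mapsto w$ is continuous from this set to $C^1(\bar B)$. Indeed, $W^{2,q}(B)$ embeds compactly in $C^1(\bar B)$, equation \eqref{e:pde} is affine in $d$, and its solution is unique.

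Assign to $d$ the set of rules $d'$ such that $d'p=h(p)$ almost everywhere for every species, where $p_j=w_j/x_j$ is computed from $d$. This set is convex, and it is nonempty by measurable selection. The correspondence has closed graph, since $p$ converges uniformly when $d$ converges weakly. The Kakutani--Fan--Glicksberg theorem gives a fixed point.

\subsection*{The whole space}
Let the radius of $B$ tend to infinity. By interior estimates, along a subsequence $w$ converges in $C^1_{\rm loc}$ and weakly in $W^{2,q}_{\rm loc}$, and $d$ converges weakly in $L^2_{\rm loc}$. The limits satisfy \eqref{e:pde}, $|w|=1$ and $dp=h(p)$ almost everywhere on $\R^{mn}$.

Each $w_j\ge0$ satisfies $\mathcal L^dw_j+\Lambda^d_{jj}w_j\le0$. By the strong maximum principle it is positive everywhere or zero everywhere. In the second case \eqref{e:pde} gives $h_j(p)=0$, so $w_l\equiv0$ for every edge $(j,l)$. Irreducibility would then contradict $|w|=1$. Hence $p$ is continuous and positive.

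An equation with bounded measurable drift and nondegenerate additive noise has a unique strong solution \citep{V}. Localizing this result solves \eqref{e:web} for a Borel version of $d$. By \eqref{e:diss}, the proof of Proposition~\ref{P:basic} applies to $\sum_sc_s|x^s|$. So the solution is global and positive, and $\int_0^t|x|^2\,du=O(t)$ almost surely. By \eqref{e:pde} and It\^o's formula, the drift of $p_j\cE_j=w_j\cE_j/x_j$ is $-\cE_j(p_jf_j+h_j(p))$. Therefore each $L_j$ is a positive local martingale, and $p$ is a reproductive value for $f^s(x)$.

\subsection*{Uninvadability}
Constants may now be random. Let $\vartheta=\log(\max_jp_j/\min_jp_j)$ and $F(t)=\int_0^te^{\vartheta/n}\,du$. Irreducibility gives
\[
\sum_jh_j(p)/p_j\ge ce^{\vartheta/n}-C .
\]
Since $p\cdot x^s=1$, we have $-\log p_j\le\log|x^s|+\vartheta\le C(1+t)+\vartheta$. Each $L_j$ has bounded paths, so taking logarithms in \eqref{e:L} gives
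\[
F(t)\le C(1+t)+C\log F'(t).
\]
The function $G=F-C(1+t)$ thus satisfies $G'\ge e^{G/C}-C$. If $G$ were unbounded above, it would explode in finite time. Hence $F(t)=O(t)$.

For each large $t$ there is therefore a time $t'\in[t-\sqrt t,t]$ with $\vartheta(t')=O(\log t)$. The process $p\cdot Y$ has bounded paths by Lemma~\ref{L:acc}, and $|Y|/|x^s|\le e^\vartheta\,p\cdot Y$. So $\log(|Y|/|x^s|)\le O(\log t)$ at time $t'$. By \eqref{e:tot} and the Cauchy--Schwarz inequality, the increase of this logarithm over $[t',t]$ is at most
\[
C\int_{t'}^t(1+|x|)\,du+o(t)=O(t^{3/4})+o(t).
\]
This proves the theorem. \qed

\end{document}
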